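\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newenvironment{proof}[1][]{\noindent{\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\dd{{\rm d}}
\def\uu{{\mathfrak u}}
\def\mm{{\mathfrak m}}
\def\VV{{\mathcal V}}
\def\one{{\bf 1}}
\def\tod{\stackrel{d}{\to}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The break law of a pulled Brownian chain:\\ all slow speeds, convex potentials, long chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a chain of Brownian particles with a uniformly convex nearest neighbour potential. One end is fixed, the other is pulled, and the chain breaks when a bond reaches a given length. We determine the asymptotic law of the break time and the break position as the noise and the speed tend to zero, with no relation imposed between the two. The number of particles may grow up to an exponential threshold, whose exponent is optimal.

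Earlier results concerned chains of fixed length and excluded part of the parameter range. In the previously open transition between the Gumbel and the exponential law we find a Gompertz law. For long chains we describe how the break position moves from the bulk to the pulled end.
\end{abstract}

\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}

Chains of Brownian particles joined by springs are elementary models for the rupture of polymers under load, see e.g.\ \cite{FS,Lee}. In the model studied here, $d+1$ particles on the line interact with their neighbours through a convex potential $U$ and feel a noise of strength $\sigma$. One end is held fixed and the other moves away with speed $\eps$. Rupture is declared when some bond reaches the length $b$. We ask when this happens and which bond is responsible.

The rigorous theory began with Allman and Betz \cite{AB}, who treated one mobile particle. Aurzada, Betz and Lifshits \cite{ABL1,ABL2} treated every fixed $d$ for quadratic $U$. They found a deterministic break if $\sigma\ll\eps$, a Gumbel law if $\eps\ll\sigma$ and $\sigma^2|\ln\eps|\to0$, and an exponential law if $\sigma^2|\ln\eps|\to\infty$. In the last two regimes all bonds are equally likely to break, except that the two end bonds have half the weight; for $\eps=0$ this had been predicted by Lee \cite{Lee}. The transitional regimes $\sigma\asymp\eps$ and $\sigma^2|\ln\eps|\asymp1$ were left open in \cite{ABL1} (we refer throughout to its arXiv version).

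The strongest result that we know for non-quadratic $U$ is in \cite{ABL3}. It extends the Gumbel law to strictly convex potentials, for fixed $d$, when $\eps\ll\sigma$ and $\sigma^2|\ln\eps|^3\to0$. That paper also raises the problem of growing $d$, where the spectral gap vanishes. A scaling limit for long harmonic chains is proved in \cite{ABL4}, but it gives no rupture law.

We remove the restrictions on the speed, on the potential and on the length at the same time. A single parameter $h$ separates two regimes. If $h$ stays away from zero, the break is caused by a typical fluctuation (Theorem~\ref{thm:fast}). If $h\to0$, the bonds behave as if they failed independently, each with an explicit rate that depends on its current mean length. This is our main result, Theorem~\ref{thm:main}. For fixed $d$ it gives one formula containing the Gumbel law, the exponential law and the transition between them, and it shows that the condition of \cite{ABL3} is sharp (Theorem~\ref{thm:fixed}). For growing $d$ it shows exactly where Lee's law ends and what replaces it (Theorem~\ref{thm:pos}).

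The picture of independent bonds in a non-uniform tension profile is not new. Fugmann and Sokolov \cite{FS} used it as an ansatz for Morse chains, and they observed numerically that long chains break near the pulled end. Sharp exit asymptotics for a fixed domain in fixed dimension go back to Matkowsky and Schuss \cite{MS}, see also \cite{Nec}, and our test function is their boundary layer. The main difficulty here is a different one. A long chain is not close to a global equilibrium, and yet exponentially small probabilities are needed up to a factor $1+o(1)$. We use local Gibbs measures, as in \cite{Yau}, and couplings by a common noise, as in \cite{FuSp,AD}. We combine them with the variation diminishing property of birth and death chains \cite{KM}, which turns information on block averages into a comparison of single bonds.

The model and the results are given in Sections~\ref{sec:model} and~\ref{sec:results}. Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:le} contains the comparison with local equilibrium. The fast and the slow regime are treated in Sections~\ref{sec:fast} and~\ref{sec:slow}. The explicit limit laws are derived in Section~\ref{sec:explicit}.

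\subsection{The model}\label{sec:model}

Fix $b>1$ and a potential $U\in C^3(\R)$ with
\begin{equation}\label{eqn:U}
 0<c_0\le U''\le C_0,\qquad |U'''|\le C_0 .
\end{equation}
Let $d\ge2$, $\sigma>0$ and $\eps\ge0$. The particles start from $X_0^i=i$ and satisfy $X^0_t=0$, $X^d_t=d+\eps t$, and
\[
 \dd X^i_t=\big(U'(X^{i+1}_t-X^i_t)-U'(X^i_t-X^{i-1}_t)\big)\dd t+\sigma\,\dd B^i_t,\qquad 1\le i\le d-1,
\]
with independent Brownian motions $B^i$. The model of \cite{ABL1} is the case $U(x)=x^2/2$, $b=2$.

We work with the bond lengths $r_i(t):=X^i_t-X^{i-1}_t$, $1\le i\le d$. Write $j\sim i$ for neighbouring bonds, and let $\kappa_i$ be the number of neighbours of $i$. Thus $\kappa_1=\kappa_d=1$ and $\kappa_i=2$ otherwise. Put $(\Delta x)_i:=\sum_{j\sim i}(x_j-x_i)$ and $W^i:=B^i-B^{i-1}$, where $B^0=B^d=0$. Then
\begin{equation}\label{eqn:gaps}
 \dd r_i=(\Delta U'(r))_i\,\dd t+\eps\one_{i=d}\,\dd t+\sigma\,\dd W^i,\qquad r_i(0)=1 .
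\end{equation}
Let $\tau^i:=\inf\{t:r_i(t)=b\}$. The {\it break time} is $\tau:=\min_i\tau^i$, and the {\it break position} $I$ is the smallest $i$ with $\tau^i=\tau$. The average bond length is $q_t:=1+\eps t/d$. It reaches $b$ at $t_*:=d(b-1)/\eps$.

Throughout, $\sigma\to0$ and $\eps\to0$, and $d$ may depend on these parameters subject to
\begin{equation}\label{eqn:length}
 \limsup\sigma^2\ln d<\Theta:=2\big(U(b)-U(1)-U'(1)(b-1)\big).
\end{equation}

Put $\beta:=2/\sigma^2$ and $\uu:=U''(b)$. Let $\pi_p$ be the probability density proportional to $e^{-\beta(U(x)-px)}$, let $m(p)$ be its mean, and let $F:=m^{-1}$. Thus $F(q)$ is the tension of a bond of mean length $q$. We have $F=U'+O(\sigma^2)$, and $F=U'$ for quadratic $U$. The {\it profile} $\rho$ is the solution of
\begin{equation}\label{eqn:profile}
 \dot\rho_i=(\Delta p)_i+\eps\one_{i=d},\qquad p_i:=F(\rho_i),\qquad \rho_i(0)=1 .
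\end{equation}
It is nondecreasing in $i$ and in $t$. Let $T_*$ be the time at which $\rho_d$ reaches $b$, with $T_*=\infty$ if $\eps=0$. Finally, set
\[
 n:=\min\{d,1/\eps\},\qquad h:=\frac{\eps}{n\sigma}=\frac{\max\{\eps/d,\eps^2\}}{\sigma},\qquad \mm:=\min\{d,1+\sigma/\eps\}.
\]
We shall see that $h$ is the order of the final speed of $\rho_d$ in units of the noise.

\subsection{Main results}\label{sec:results}

Up to passing to subsequences, either $\liminf h>0$ or $h\to0$. We write $\mathcal E$ for a standard exponential random variable.

\paragraph{Fast pulling regime.} The limit laws are expressed through the linear equation
\begin{equation}\label{eqn:OU}
 \dd V_s=\uu\,\Delta V_s\,\dd s+\dd W_s,\qquad s\in\R .
\end{equation}

\begin{thm}\label{thm:fast}
Assume that $\liminf h>0$.

{\rm(a)} Let $d$ be fixed and $\sigma/\eps\to\alpha\in[0,\infty)$. Let $V$ be the stationary solution of \eqref{eqn:OU} with $\sum_iV^i=0$, and let $\delta_i:=\frac{i(i-1)}{2d}-\frac{d^2-1}{6d}$. Then, jointly in $i$,
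\[
 \tau^i-t_*\tod\inf\{s\in\R:\ s/d+\delta_i/\uu+\alpha V^i_s\ge0\}.
\]
These limits are a.s.\ distinct, and $I$ converges in law to the index of the smallest one.

{\rm(b)} Let $d\to\infty$. Then $\P(I=d)\to1$ and $\alpha_\sigma:=\sigma/\dot\rho_d(T_*)\asymp1/h$. If $\alpha_\sigma\to\alpha\in[0,\infty)$, then
\[
 (\tau-T_*)/\alpha_\sigma\tod\inf\{s\in\R:\ s+V^1_{\alpha s}\ge0\}.
\]
Here $V$ is the stationary solution of \eqref{eqn:OU} on $\{1,2,\ldots\}$ whose coordinates at a fixed time are i.i.d.\ ${\mathcal N}(0,1/(2\uu))$.
\end{thm}

For quadratic $U$, part (a) follows quickly from the Gaussian representation in \cite{ABL1}, and we claim no novelty for that case.

\paragraph{Slow pulling regime.} Let $\nu_{d,q}$ be the probability measure on the hyperplane $\{\sum_i x_i=dq\}$ with density proportional to $e^{-\beta\sum_iU(x_i)}$. Let $f_q$ be the density of one coordinate under $\nu_{d,q}$. For $q\le b$ define
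\begin{equation}\label{eqn:rate}
 \bar q:=\frac{dq-b}{d-1},\qquad \lambda(q):=\big(U'(b)-U'(\bar q)\big)f_q(b).
\end{equation}
This is the restoring force at the threshold times the equilibrium density there. Put
\[
 \lambda_i(t):=\kappa_i\lambda(\rho_i(t)),\qquad \Lambda(t):=\int_0^t\sum_{i=1}^d\lambda_i(s)\,\dd s .
\]

\begin{thm}\label{thm:main}
Assume that $h\to0$; the case $\eps=0$ is included. Then $\Lambda(T_*)\to\infty$ and
\[
 \sup_{t\le T_*}\ \sum_{i=1}^d\Big|\P(\tau\le t,\ I=i)-\int_0^t\lambda_i(s)e^{-\Lambda(s)}\dd s\Big|\to0 .
\]
\end{thm}

\begin{rem}{\rm
The constant $\Theta$ in \eqref{eqn:length} is optimal. Suppose that $\sigma^2\ln d$ converges to a number larger than $\Theta$. Then $\Lambda(t)\to\infty$ for each fixed $t>0$, by Lemma~\ref{lem:rate}(b) and \eqref{eqn:piexp} below, so the formula would force $\tau\to0$. But Gronwall's lemma gives $\sup_{i,\,s\le t}|r_i(s)-1|\le e^{4C_0t}(\eps t+2\sigma\sup_{j,\,s\le t}|B^j_s|)$. For small $t$ this is less than $b-1$ with probability tending to one.}
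\end{rem}

\paragraph{Chains of fixed length.} Here $h\to0$ means $\eps\ll\sigma$. For $q\in[1,b]$ put
\begin{align*}
 E(q)&:=U(b)+(d-1)U(\bar q)-dU(q),\\
 \Gamma(q)&:=\sqrt{\frac{d}{\pi(d-1)}}\ \frac{U''(q)^{(d-1)/2}}{U''(\bar q)^{(d-2)/2}}\ \frac{U'(b)-U'(\bar q)}{U'(q)-U'(\bar q)},
\end{align*}
where the last fraction equals $d$ at $q=b$. Define
\[
 \Phi(t):=\frac{\sigma}{2\eps}\,\Gamma(q_t)\big(e^{-\beta E(q_t)}-e^{-\beta E(1)}\big),
\]
and $\Phi(t):=\lambda(1)t$ if $\eps=0$.

\begin{thm}\label{thm:fixed}
Let $d$ be fixed and $\eps/\sigma\to0$. Then, uniformly in $t\le t_*$,
\[
 \P(\tau>t,\ I=i)=\frac{\kappa_i}{2(d-1)}e^{-2(d-1)\Phi(t)}+o(1),\qquad \P(\tau^i>t)=e^{-\kappa_i\Phi(t)}+o(1).
\]
In particular, the following holds with $\omega:=(\sigma/\eps)e^{-\beta E(1)}$.
\begin{enumerate}
\item[{\rm(i)}] If $\omega\to0$, define $q_\circ$ by $\beta E(q_\circ)=\ln(\sigma/\eps)$. Then
\[
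 \beta|E'(q_\circ)|\,(q_\tau-q_\circ)+\ln\big((d-1)\Gamma(q_\circ)\big)\tod\ln\mathcal E .
\]
\item[{\rm(ii)}] If $\omega\to\omega_0\in(0,\infty)$, then for $s\ge0$
\[
 \P\big(\beta|E'(1)|\,(q_\tau-1)>s\big)\to\exp\big(-(d-1)\Gamma(1)\,\omega_0\,(e^s-1)\big).
\]
\item[{\rm(iii)}] If $\omega\to\infty$, then $2(d-1)\lambda(1)\,\tau\tod\mathcal E$.
\end{enumerate}
\end{thm}

Thus the Gumbel law turns into the exponential law through a Gompertz law, and this happens at $\eps\asymp\sigma e^{-\beta E(1)}$. For $U(x)=x^2/2$ and $b=2$ one has $E(q)=\frac{d(2-q)^2}{2(d-1)}$, and one recovers Theorems 2 and 3 of \cite{ABL1}. In general,
\[
 E(b-x)=\frac{d\,\uu}{2(d-1)}\,x^2-\frac{d(2d-1)}{6(d-1)^2}\,U'''(b)\,x^3+o(x^3).
\]
The centering in \cite{ABL3} uses only the first term, at $x\asymp\sigma\sqrt{\ln(\sigma/\eps)}$. If $U'''(b)\ne0$, the second term changes $\beta E$ by an amount of order $\sigma\ln^{3/2}(\sigma/\eps)$. So the condition $\sigma^2|\ln\eps|^3\to0$ of \cite{ABL3} cannot be relaxed for that centering.

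\paragraph{The break position in long chains.} Set
\[
 \zeta:=\frac{2\eps}{\sigma}\sqrt{\frac{\ln(\mm/h)}{\uu}}\qquad(\zeta:=0\text{ if }\eps=0).
\]

\begin{thm}\label{thm:pos}
Assume that $h\to0$ and $\sigma^2\ln d\to0$. Then
\[
 \sum_{i=1}^d\bigg|\P(I=i)-\frac{\kappa_i\,e^{\zeta i(i-1)/(2d)}}{\sum_j\kappa_j\,e^{\zeta j(j-1)/(2d)}}\bigg|\to0 .
\]
\end{thm}

Hence Lee's law $\kappa_i/(2(d-1))$ holds, in total variation, exactly when $\zeta d\to0$. If $\zeta d\to a\in(0,\infty)$, then $I/d$ has a limiting density proportional to $e^{ax^2/2}$ on $[0,1]$. If $1/d\ll\zeta\ll1$, then $\zeta(d-I)\tod\mathcal E$. If $\zeta\to\zeta_0\in(0,\infty)$, the bonds $d,d-1,d-2,\ldots$ have weights $1,2e^{-\zeta_0},2e^{-2\zeta_0},\ldots$ If $\zeta\to\infty$, the last bond breaks.

\paragraph{Ideas of the proofs and possible generalizations.}
We modify the drift in \eqref{eqn:gaps} slightly, so that the law of the solution is {\it exactly} a product of measures $\pi_p$ at all times. With a small surplus or deficit of tension, these solutions bound the true chain from above and from below, bond by bond, up to a tiny error. They can be restarted from fresh randomness, and this replaces the spectral gap. It\^o's formula for a boundary layer function then gives a closed integral equation for the law of $(\tau,I)$.

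The global bounds \eqref{eqn:U} are partly a convenience. For fixed $d$, the pair $(\tau,I)$ depends only on the restriction of $U$ to $[d-(d-1)b,b]$. If $\sigma^2\ln(d/\eps)\to0$, it is enough that $U\in C^3$ and $U''>0$ on $[1,b]$, as in \cite{ABL3}. Indeed, a comparison with a stationary chain of mean $1-\eta$, as in Lemma~\ref{lem:far}, shows that with high probability no bond falls below $1-2\eta$ before the break. We do not treat chains violating \eqref{eqn:length}, nor a break at an inflection point of $U$, for which see \cite{ABH}.

\section{Preliminaries}\label{sec:prelim}

Constants $c,C>0$ may change from line to line and do not depend on $\sigma,\eps,d$. We pass to subsequences without further notice. We write $\|\cdot\|_{L^\ell}$ for moment norms. A random variable is {\it subgaussian with scale $s$} if its $L^\ell$ norm is at most $Cs\sqrt\ell$ for all $\ell\ge1$.

\subsection{Gibbs measures and the rate}

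We use the following classical facts on log-concave densities, see \cite{SW}.
\begin{itemize}
\item Convolutions of log-concave densities are log-concave. A log-concave density with variance $s^2$ is at most $1/s$ everywhere and at least $c/s$ at its mean. If log-concave densities converge weakly to a normal density, they converge uniformly.
\item If $-(\ln f)''\ge c\beta$, then centered $1$-Lipschitz functions are subgaussian with scale $\sigma$ under $f$.
\item Efron's theorem \cite{Efron}: for independent variables with log-concave densities, the conditional law of each variable given their sum is stochastically increasing in the sum.
\end{itemize}
If $f$ has mean $q$ and $c\beta\le-(\ln f)''\le C\beta$, then its mode is $q+O(\sigma)$, and so
\begin{equation}\label{eqn:gauss}
 c\sigma^{-1}e^{-C(x-q)^2/\sigma^2}\le f(x)\le C\sigma^{-1}e^{-c(x-q)^2/\sigma^2}.
\end{equation}
The Stein kernel of $\pi_p$ is $\vartheta_p(x):=\beta\,\pi_p(x)^{-1}\int_x^\infty(y-m(p))\pi_p(y)\,\dd y$.

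\begin{lem}\label{lem:stein}
We have $\partial_p\pi_p=-\partial_x(\vartheta_p\pi_p)$, $1/C_0\le\vartheta_p\le1/c_0$ and $|\vartheta_p'|\le C$. Moreover, $m'(p)=\int\vartheta_p\pi_p$, $c_0\le F'\le C_0$, $|m''|+|F''|\le C$, and $F=U'+O(\sigma^2)$.
\end{lem}

\begin{proof}
Both sides of the first identity equal $\beta(x-m)\pi_p$. Dividing by $\pi_p$ and differentiating, we get
\[
 \beta^{-1}\vartheta_p''-(U'-p)\vartheta_p'-U''\vartheta_p=-1 .
\]
The function $\vartheta_p$ is bounded by l'H\^opital's rule. The Feynman--Kac formula therefore gives
\[
 \vartheta_p(x)=\E_x\int_0^\infty\exp\Big(-\int_0^tU''(\xi_s)\,\dd s\Big)\dd t,\qquad \dd\xi=(p-U'(\xi))\,\dd t+\sigma\,\dd B .
\]
This proves the bounds on $\vartheta_p$. Two copies of $\xi$ with the same noise approach each other at rate $c_0$, whence $|\vartheta_p'|\le C_0/c_0^2$.

Integration by parts gives $m'=\int\vartheta_p\pi_p$ and
\[
 m''=\beta^2\int(x-m)^3\pi_p=2\beta\int\vartheta_p(x)(x-m)\pi_p=O(1),
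\]
since $\vartheta_p$ is Lipschitz. Finally, $F(q)=\int U'\pi_{F(q)}=U'(q)+O(\sigma^2)$ by Taylor's formula.
\end{proof}

By the last assertion and \eqref{eqn:gauss}, for bounded $x-q$ we have
\begin{equation}\label{eqn:piexp}
 \pi_{F(q)}(x)\asymp\sigma^{-1}\exp\big(-\beta[U(x)-U(q)-U'(q)(x-q)]\big).
\end{equation}

\begin{lem}\label{lem:rate}
Let $q\le b$, $u:=(b-q)/\sigma$ and $k(q):=\beta(U'(b)-U'(\bar q))\asymp u/\sigma$.
\begin{enumerate}
\item[{\rm(a)}] $\lambda(q)\le C\sigma u\,\pi_{F(q)}(b)\le Ce^{-cu^2}$. If $u\ge1$, then $\lambda(q)\ge ce^{-Cu^2}$.
\item[{\rm(b)}] If $u\to\infty$ and $u^2/d\to0$, then $\lambda(q)\sim(U'(b)-F(q))\,\pi_{F(q)}(b)$.
\item[{\rm(c)}] If $u\ge1$, then $|(\ln\lambda)'(q)|\le Cdu/\sigma$.
\item[{\rm(d)}] $c\beta\le-(\ln f_q)''\le C\beta$ and $(\ln f_q)'(b)=-k(q)+O(1/\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_j$ be the $j$-fold convolution of $e^{-\beta U}$. Then
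\begin{equation}\label{eqn:fq}
 f_q(x)=e^{-\beta U(x)}Z_{d-1}(dq-x)/Z_d(dq).
\end{equation}
The function $Z_j$ is log-concave. Differentiating one factor of the convolution gives $(\ln Z_j)''\ge-C_0\beta$. This proves the first part of (d). In the same way,
\[
 (\ln Z_j)'(jq)=-\beta\int U'(x_1)\,\dd\nu_{j,q}=-\beta(U'(q)+O(\sigma)).
\]
Now (c) and the rest of (d) follow by differentiating \eqref{eqn:fq}.

Formula \eqref{eqn:fq} remains true if $e^{-\beta U}$ is replaced by $\pi_{F(q)}$ and $Z_j$ by its convolution power $g_j$. The density $g_j$ has mean $jq$ and variance of order $j\sigma^2$. Hence $g_{d-1}(dq-b)/g_d(dq)\le C$, and (a) follows from \eqref{eqn:gauss}. If $u^2/d\to0$, this ratio tends to one by the Berry--Esseen theorem and log-concavity. This gives (b).
\end{proof}

\subsection{A random walk estimate}

Let $a_l(t)\in[c_0,C_0]$ be continuous functions. Let $G(s,l;t,i)$ be the transition probability of the walk on $\{1,\ldots,d\}$ that jumps from $l$ to each neighbour at rate $a_l(t)$. The solution of $\dot D=\Delta(aD)+w$ is
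\begin{equation}\label{eqn:duhamel}
 D_i(t)=\sum_lD_l(s)G(s,l;t,i)+\int_s^t\sum_lw_l(s')G(s',l;t,i)\,\dd s' .
\end{equation}
The difference of two chains $R,R'$ driven by the same noise solves such an equation pathwise, with $a_l=\int_0^1U''(R'_l+x(R_l-R'_l))\,\dd x$.

The mean square displacement of the walk is at most $2C_0(t-s)$, and its number of jumps is dominated by a Poisson variable. Hence
\begin{equation}\label{eqn:Gtail}
 G(s,l;t,i)\le\frac{2C_0(t-s)}{(l-i)^2},\qquad G(s,l;t,i)\le e^{-|l-i|}\ \text{ if }|l-i|\ge C(t-s).
\end{equation}
For $\xi\in\R^d$ put
\[
 \Xi_i(\xi):=\max_J\frac{|\sum_{l\in J}\xi_l|}{|J|^{2/3}\ln(e+{\rm dist}(i,J))},
\]
where $J$ runs over the intervals of $\{1,\ldots,d\}$. If the $\xi_l$ are independent, centered and subgaussian with scale $s$, a union bound over $J$ shows that $\Xi_i(\xi)$ is subgaussian with scale $s$. The next lemma is deterministic, so it applies even when $a$ depends on $\xi$.

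\begin{lem}\label{lem:key}
For all $\delta>0$, $\xi\in\R^d$ and $s\le t$,
\[
 \sum_l(\xi_l-\delta)\,G(s,l;t,i)\le C\,\delta^{-5}\,\Xi_i(\xi)^6\,\min\{d,1+t-s\}^{-1/5}.
\]
\end{lem}

\begin{proof}
Put $g_l:=G(s,l;t,i)$, $H_l:=g_{l+1}-g_l$ for $1\le l<d$, and $H_0=H_d=0$. The backward equation gives
\[
 -\partial_sH_l=a_{l+1}(H_{l+1}-H_l)-a_l(H_l-H_{l-1}).
\]

{\it Step 1: $g$ is unimodal.} This is true for $s=t$, so it suffices to check that a small Euler step $H\mapsto H'$ preserves it. Suppose that $H_l\ge0$ for $l\le j$ and $H_l\le0$ for $l>j$. Only $H'_j$ and $H'_{j+1}$ can change sign. For a small step,
\[
 H'_j\ge\tfrac12H_j-\tfrac14|H_{j+1}|,\qquad H'_{j+1}\le\tfrac14H_j-\tfrac12|H_{j+1}| .
\]
Thus $H'_j<0<H'_{j+1}$ is impossible, and unimodality is preserved.

{\it Step 2: $g$ is flat.} By Step 1, $\|H\|_1\le2$. The Nash inequality $\|H\|_2^6\le C\|H\|_1^4\|\nabla H\|_2^2$ gives $-\partial_s\|H\|_2^2\le-c\|H\|_2^6$. Hence $\|H\|_\infty\le Ct'^{-1/4}$, where $t':=1+t-s$.

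{\it Step 3: Level sets.} Let $l_0$ be a mode of $g$, and put $z:=|l_0-i|$ and $A:=(\Xi_i(\xi)\ln(e+z)/\delta)^3$. The nonempty sets $J_x:=\{l:g_l>x\}$ are intervals containing $l_0$. The sum to be estimated equals $\int_0^{g_{l_0}}\sum_{l\in J_x}(\xi_l-\delta)\,\dd x$. The integrand is at most $\delta A^{1/3}|J_x|^{2/3}-\delta|J_x|$. So it is nonpositive when $|J_x|\ge A$, and it is always at most $\delta A$. We may therefore assume that $A>1$.

If $|J_x|<A\le d$, some site outside $J_x$ lies within distance $A$ of $l_0$, so that $x\ge g_{l_0}-A\|H\|_\infty$. If $A>d$, then $g_{l_0}\le A/d$. In both cases the sum is at most
\[
 \delta A^2\min\{g_{l_0},\|H\|_\infty+1/d\}=\delta^{-5}\Xi_i(\xi)^6\ln^6(e+z)\min\{g_{l_0},\|H\|_\infty+1/d\}.
\]
If $z\le t'$, use Step 2 and $z\le\min\{d,t'\}$. If $z>t'$, use $g_{l_0}\le2C_0/z$, which follows from \eqref{eqn:Gtail}.
\end{proof}

\subsection{The profile}

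Put $M(t):=\max_i\dot p_i(t)$, and let $T_{1/2}$ be the time at which $\rho_d=(1+b)/2$. We call $u_i(t):=(b-\rho_i(t))/\sigma$ the {\it margin} of bond $i$. If $\eps=0$, then $\rho\equiv1$ and $M\equiv0$.

\begin{lem}\label{lem:profile}
Let $\eps>0$.
\begin{enumerate}
\item[{\rm(a)}] $\dot\rho_i\ge0$, $\sum_i\dot\rho_i=\eps$ and $0\le p_{j+1}-p_j\le\eps$.
\item[{\rm(b)}] $T_{1/2}\asymp T_*\asymp n/\eps=1/(\sigma h)$ and $\int_0^{2T_*}M\le C$.
\item[{\rm(c)}] On $[T_{1/2},2T_*]$ we have $M\asymp\dot\rho_d\asymp\sigma h$ and
\[
 p_d-p_i=\eps(d-i)\big(1+O((d-i)/n)\big).
\]
If $n\ge C$, then also $p_d-p_i\ge c\eps\min\{d-i,n\}$ on this interval.
\item[{\rm(d)}] For $1\le z\le c/\sigma$, the set $\{(i,t):t\le T_*,\ u_i(t)\le z\}$ involves at most $Cz\mm$ bonds and a time interval of length at most $Cz/h$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_i:=F'(\rho_i)$. Differentiating \eqref{eqn:profile} gives $\dot\rho_i(t)=\eps G(0,d;t,i)$. Summing \eqref{eqn:profile} gives $p_{j+1}-p_j=\sum_{l\le j}\dot\rho_l$. This proves (a). The vector $w:=\dot p=a\dot\rho$ satisfies
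\begin{equation}\label{eqn:w}
 \dot w_i=a_i(\Delta w)_i+O(M)\,w_i,\qquad\text{and hence}\qquad \dot M\le CM^2 .
\end{equation}

{\it Step 1: Upper bound for $M$.} Let $\mathcal D:=\sum_ia_i\dot\rho_i^2\le\eps M$. Then $\dot{\mathcal D}\le-2\|\nabla w\|_2^2+C\eps M^2$. Suppose that $M\ge C_1\eps/n$ with $C_1$ large. Since $\sum_i w_i\le C_0\eps$, the vector $w$ drops from $M$ to $M/2$ within $2C_0\eps/M$ sites. Thus $\|\nabla w\|_2^2\ge cM^3/\eps$, and this dominates $C\eps M^2$ because $n\eps\le1$. So in all cases
\begin{equation}\label{eqn:energy}
 \dot{\mathcal D}\le-cM^3/\eps+C\eps^2/n^3\le-c\,\mathcal D^3/\eps^4+C\eps^2/n^3 .
\end{equation}
It follows that $\mathcal D(t)\le C\eps^2/\varsigma$, where $\varsigma:=\min\{n,\sqrt t\}$.

Integrating \eqref{eqn:energy} over $[t-\varsigma^2/2,t]$ gives $\int M^3\le C\eps^3/\varsigma$. Hence $M\le C\eps/\varsigma$ at some point of this interval, and $\int M\le C\eps\varsigma\le C$ by H\"older's inequality. By \eqref{eqn:w},
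\[
 M(t)\le C\eps/\min\{n,\sqrt t\}.
\]
In particular $\int_0^tM\le C\eps(t/n+\sqrt t)$, which gives $T_{1/2}\ge cn/\eps\ge cn^2$.

{\it Step 2: Lower bounds.} By Chebyshev's inequality, at all times up to $t$ half of the mass of $\dot\rho$ lies on the last $\min\{d,C(1+\sqrt t)\}$ sites. Therefore
\[
 M(t)\ge\frac{c\eps}{\min\{d,1+\sqrt t\}},\qquad \rho_d(t)-1\ge\frac{c\eps t}{\min\{d,1+\sqrt t\}} .
\]
This proves (b), and $M\ge c\eps/n$ on $[0,2T_*]$.

Let $\bar w$ solve $\dot{\bar w}=a\Delta\bar w$ with $\bar w(0)=w(0)$. By \eqref{eqn:w} and (b), $w\asymp\bar w$ on $[0,2T_*]$. The increments of $\bar w$ are nonnegative at time $0$, and they stay so by the maximum principle. Hence $w_d\ge cM$. The rest of (c) follows from $p_{j+1}-p_j=\eps-\sum_{l>j}\dot\rho_l$, and (d) follows from (c).
\end{proof}

\section{Comparison with local equilibrium}\label{sec:le}

Put $\phi(t):=\exp(C_1\int_0^tM)$ and $p^\eta_l(t):=p_l(t)+\eta\phi(t)$. On $[0,2T_*]$ we have $1\le\phi\le C$. By Lemma~\ref{lem:stein}, we can first choose $C_1$ large and then $\eta_0>0$ small so that, for $|\eta|\le\eta_0$,
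\begin{equation}\label{eqn:surplus}
 \partial_\eta\partial_t\,m(p_l^\eta)=C_1M\phi\,m'(p_l^\eta)+\dot p_l^\eta\,\phi\,m''(p_l^\eta)\ge M,\qquad |\dot p^\eta_l|\le CM .
\end{equation}
For $s\ge0$, let $R^{\eta,s}$ be the solution on $[s,2T_*]$ of
\begin{equation}\label{eqn:R}
 \dd R_l=(\Delta(U'(R)-p))_l\,\dd t+\dot p^\eta_l\,\vartheta_{p_l^\eta}(R_l)\,\dd t+\sigma\,\dd W^l .
\end{equation}
Its initial value has law $\bigotimes_l\pi_{p^\eta_l(s)}$ and is independent of everything else. By \eqref{eqn:profile}, the chain $r$ solves the same equation with the middle term replaced by $\dot\rho_l\,\dd t$.

The process $R^{\eta,s}(t)$ has exactly the law $\nu:=\bigotimes_l\pi_{p_l^\eta(t)}$. Indeed, $\Delta p=\Delta p^\eta$, so the first and the last term of \eqref{eqn:R} together have the generator
\[
 \beta^{-1}\sum_{j<d}\nu^{-1}\partial_j(\nu\,\partial_j\,\cdot\,),\qquad \partial_j:=\partial_{x_j}-\partial_{x_{j+1}},
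\]
which preserves $\nu$. By Lemma~\ref{lem:stein}, the middle term produces $\partial_t\nu$. So $\nu$ solves the Fokker--Planck equation, whose solution is unique since the drift is Lipschitz. The same form of the generator shows that $\pi_p^{\otimes d}$ and $\nu_{d,q}$ are stationary for \eqref{eqn:gaps} with $\eps=0$.

\begin{prop}\label{prop:compare}
Let $\delta>0$, $|\eta|+\delta\le\eta_0$, $0\le s\le t\le2T_*$ and $\ell\ge1$. Let $R:=R^{\eta,0}$; if $\eta=s=0$, one may also take $R:=r$. Then
\[
 \big\|\big(R_i(t)-R_i^{\eta+\delta,s}(t)\big)_+\big\|_{L^\ell}\le C\ell^3\sigma^6\delta^{-5}\min\{n,1+t-s\}^{-1/10},
\]
and the same bound holds for $(R_i^{\eta-\delta,s}(t)-R_i(t))_+$.
\end{prop}

\begin{proof}
The difference $D:=R-R^{\eta+\delta,s}$ solves $\dot D=\Delta(aD)+w$, where $w$ is the difference of the middle terms in \eqref{eqn:R}. We have $\E D_l(s)\le-c\delta$, and \eqref{eqn:surplus} gives $\E w_l(s')\le-\delta M(s')$.

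The vector $D(s)-\E D(s)$ is a difference of two vectors, each with independent centered entries that are subgaussian with scale $\sigma$. Since $\vartheta_p$ is Lipschitz, the same holds for $w(s')-\E w(s')$ with scale $\sigma M(s')$. Apply Lemma~\ref{lem:key} to each term of \eqref{eqn:duhamel}, and use Minkowski's inequality. The norm in question is then at most $C\ell^3\sigma^6\delta^{-5}$ times
\[
 \min\{d,1+t-s\}^{-1/5}+\int_s^tM(s')\min\{d,1+t-s'\}^{-1/5}\dd s' .
\]
The range $t-s'\le\eps^{-1/2}$ contributes at most $C\eps^{1/2}$ to the integral, since $M\le C\eps$. The rest contributes at most $Cn^{-1/10}$, since $\int M\le C$. The second assertion is symmetric.
\end{proof}

Taking $R=r$ and $\delta=\sigma$, we obtain for all $i$ and $t\le2T_*$
\begin{equation}\label{eqn:moments}
 \|r_i(t)-\rho_i(t)\|_{L^\ell}\le C\sigma\ell^3 .
\end{equation}
Since $\dd(r_i-\rho_i)=(\Delta(U'(r)-p))_i\dd t+\sigma\dd W^i$, the same bound holds for the supremum over an interval $J\subset[0,2T_*]$ of length at most one. Hence
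\begin{equation}\label{eqn:crude}
 \P\big(\sup\nolimits_{t\in J}|r_i(t)-\rho_i(t)|\ge\sigma z\big)\le Ce^{-cz^{1/3}},\qquad z\ge0 .
\end{equation}
This is too weak to be summed over exponentially many bonds. For that purpose we use the next lemma.

\begin{lem}\label{lem:far}
Let $t_1\to\infty$ and $\sigma^2\ln t_1\to0$. Let $\mathcal I:=\{i:d-i\ge t_1^2\}$; if $\eps t_1\to0$, one may take $\mathcal I:=\{1,\ldots,d\}$. Then
\[
 \P\big(\min_{i\in\mathcal I}\tau^i\le t_1\big)\le e^{-c/\sigma^2},\qquad \sup_{t\le t_1}\sum_{i\in\mathcal I}\lambda_i(t)\le e^{-c/\sigma^2}.
\]
\end{lem}

\begin{proof}
For $i\in\mathcal I$ and $t\le t_1$, \eqref{eqn:Gtail} gives $\eps\int_0^tG(s,d;t,i)\,\dd s=o(1)$ for every $a$. In particular $\rho_i(t)=1+o(1)$. The second claim follows from Lemma~\ref{lem:rate}(a), \eqref{eqn:piexp} and \eqref{eqn:length}.

Fix a small $\eta>0$. Let $R$ be the stationary unpulled chain with law $\pi_{F(1+\eta)}^{\otimes d}$, driven by the same noise as $r$. Consider the event that $R_l(0)\ge1$ for $|l-i|<t_1^2$ and $R_l(0)\ge1-|l-i|$ for all other $l$. Its probability tends to one, and it is independent of $r$. On this event, \eqref{eqn:duhamel} and \eqref{eqn:Gtail} give $r_i\le R_i+\eta$ on $[0,t_1]$. Hence
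\[
 \P(\tau^i\le t_1)\le2\,\P\big(\sup\nolimits_{t\le t_1}R_i(t)\ge b-\eta\big).
\]
The oscillation of $R_i$ over a time interval of length $\sigma$ is subgaussian with scale $\sigma^{3/2}$. So the right-hand side is at most
\[
 \frac{Ct_1}{\sigma}\Big(\int_{b-2\eta}^\infty\pi_{F(1+\eta)}+e^{-c\eta^2/\sigma^3}\Big)\le e^{-(\Theta-C\eta)/\sigma^2}.
\]
It remains to sum over $i$ and to use \eqref{eqn:length}.
\end{proof}

\section{Fast pulling regime}\label{sec:fast}

\begin{proof}[ of Theorem~\ref{thm:fast}]
(a) By Lemma~\ref{lem:profile}(a), $\rho_i(t)=q_t+O(\eps)$. Put $x_i(s):=(r_i(t_*+s)-b)/\eps$. By \eqref{eqn:moments}, the moments of $x_i(s)-s/d$ are bounded uniformly in $s$. By \eqref{eqn:crude}, $\P(\tau\le t_*-A)$ is uniformly small for large $A$. Taylor's formula gives
\[
 \dd x_i=\big(\uu(\Delta x)_i+\one_{i=d}+O(\eps|x|^2)\big)\dd s+(\sigma/\eps)\,\dd W^i,\qquad \sum_ix_i=s .
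\]
So $x$ is tight, and every limit solves the corresponding linear equation on $\R$, with $x_i(s)-s/d$ bounded in $L^1$. There is only one such solution, since $\Delta$ is negative definite on vectors with zero sum. It is $x_i(s)=s/d+\delta_i/\uu+\alpha V^i_s$.

Each coordinate of the limit crosses zero as soon as it touches it, so the hitting times converge. For $\alpha=0$ they are distinct. Let $\alpha>0$. If $d\ge3$, the law of a pair of coordinates is locally absolutely continuous with respect to that of a nondegenerate planar Brownian motion, which does not hit points. If $d=2$, a tie forces $s=0$ and $x_1(0)=0$, which has probability zero.

(b) Now $n\to\infty$, $\eps/\sigma=hn\to\infty$ and $T_*\le C/\sigma$. Lemma~\ref{lem:profile}(c) gives $\alpha_\sigma\asymp1/h$.

{\it Step 1: Localization.} Fix $A$ and consider times up to $T_*+A\alpha_\sigma$. The bonds with $d-i\ge4T_*^2$ are excluded by Lemma~\ref{lem:far}. For the others we use \eqref{eqn:crude}. Their margin is at least $c/\sigma$ if $t\le T_{1/2}$ or $d-i>n$, and this concerns only $O(\sigma^{-3})$ pairs of a bond and a unit time interval. In the remaining cases, Lemma~\ref{lem:profile}(c) gives
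\[
 u_i(t)\ge ch(T_*-t)_++chn(d-i)-Ch(t-T_*)_+ .
\]
Summing \eqref{eqn:crude}, we see that with probability tending to one no bond $i<d$ breaks by time $T_*+A\alpha_\sigma$. We also see that $\P(\tau^d\le T_*-A\alpha_\sigma)$ is uniformly small for large $A$.

{\it Step 2: The profile is locally linear in time.} The functions $\dot p_{d+1-l}(T_*+s)/(\sigma h)$ are bounded. Near the end of the chain, $F'(\rho_i)\to\uu$. So by \eqref{eqn:w}, every limit of these functions is a bounded solution of the discrete heat equation on the reflecting half-line, defined for all $s\in\R$. Such a solution is constant. Hence $(\rho_d(T_*+\alpha_\sigma s)-b)/\sigma\to s$ locally uniformly.

{\it Step 3: Fluctuations.} Put $x_l(s):=(r_{d+1-l}-\rho_{d+1-l})(T_*+s)/\sigma$. By \eqref{eqn:moments} and $F=U'+O(\sigma^2)$, this process is tight, and every limit solves \eqref{eqn:OU} on the half-line with bounded second moments. Such a solution is determined by its initial value and the noise. Apply Proposition~\ref{prop:compare} with $\delta=\eta\sigma$ and then let $\eta\to0$. This shows that at each time the coordinates of the limit are i.i.d.\ ${\mathcal N}(0,1/(2\uu))$. So the limit is $V$, and
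\[
 (r_d(T_*+\alpha_\sigma s)-b)/\sigma\tod s+V^1_{\alpha s}
\]
as processes. Together with Step 1, this proves (b).
\end{proof}

\section{Slow pulling regime}\label{sec:slow}

In this section we prove Theorem~\ref{thm:main}. Put
\[
 N:=\min\{\ln(1/h),\sigma^{-2}\}\to\infty,\quad \gamma:=7000,\quad t_0:=N^{3\gamma},\quad \delta:=\sigma N^{-100}.
\]
No attempt is made to optimize the exponents. We call the chain {\it short} if $d\le N^\gamma$, and {\it long} otherwise. Note that $\eps^2\le\sigma h\le e^{-N}$, so $n\ge N^\gamma$ for long chains. For short chains,
\begin{equation}\label{eqn:short}
 \eps\le\sigma de^{-N},\qquad |\rho_i(t)-q_t|\le C\eps d\le\sigma e^{-N/2}.
\end{equation}

\subsection{The critical zone}

If $N\ge\sigma^{-1/8}$, let $S:=\{1,\ldots,d\}$ and $T_0:=t_0$. Otherwise let $S:=\{i:u_i(T_*)\le N^4\}$, and define $T_0$ by $u_d(T_0)=N^4$. We call $S\times[T_0,T_*]$ the {\it zone}. For a set $A$ of bonds, $\lambda_A:=\sum_{i\in A}\lambda_i$.

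\begin{lem}\label{lem:zone}
With probability tending to one, there is no point $(i,t)$ with $t\le T_*$ outside the zone at which $r_i(t)\ge b$. The points outside the zone contribute $o(1)$ to $\Lambda(T_*)$. In the zone,
\[
 u_i\le CN^8,\qquad \dot\rho_i\le C\sigma e^{-N/3}.
\]
Moreover, $T_0\ge t_0$, $\ln|S|\le CN^{16}$, $u_d(T_0)\ge c\sqrt N$ and $\lambda_S(T_0)\le e^{-cN}$.
\end{lem}

\begin{proof}
If $N\ge\sigma^{-1/8}$, everything follows from $\sigma\ge N^{-8}$, $\eps\le e^{-N/2}$, \eqref{eqn:length}, and Lemma~\ref{lem:far} with $t_1=t_0$.

Otherwise $h=e^{-N}$, $T_0\ge T_{1/2}\ge ce^N$ and $\ln T_*\le C\sigma^{-1/8}$. The bounds in the zone and at time $T_0$ follow from Lemma~\ref{lem:profile}(c,d), the inequality $\mm\le1+1/h$, and Lemma~\ref{lem:rate}(a).

Outside the zone all margins are at least $N^4$. Lemma~\ref{lem:far} with $t_1=T_*$ disposes of the bonds with $d-i\ge T_*^2$. Cover the remaining points by boxes, each consisting of one bond and a time interval of length at most one. There are at most $CT_*^3$ boxes. For $z\le c/\sigma$, at most $Cz^2h^{-2}$ of them contain a point with margin at most $z$. By \eqref{eqn:crude} and Lemma~\ref{lem:rate}(a), both the probability and the contribution to $\Lambda$ are at most
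\[
 C\sum_{z\ge N^4}z^2e^{2N}e^{-cz^{1/3}}+CT_*^3\,e^{-c\sigma^{-1/3}}\to0 .
\]
\end{proof}

The rate varies slowly. If $q$ has margin in $[cN^{1/4},CN^8]$, then
\begin{equation}\label{eqn:slowvar}
 |q'-q|\le C\sigma e^{-N/6}\quad\Longrightarrow\quad\lambda(q')\sim\lambda(q).
\end{equation}
For short chains this is Lemma~\ref{lem:rate}(c). For long chains it follows from Lemma~\ref{lem:rate}(b) and
\begin{equation}\label{eqn:dp}
 \partial_p\ln\pi_p(b)=\beta(b-m(p)).
\end{equation}

Let $T^\circ$ be the first time after $T_0$ at which $\lambda_S=e^{-\sqrt N}$. If $\eps=0$, then $T^\circ=\infty$. If $\eps>0$, Lemma~\ref{lem:rate}(a) shows that $T^\circ<T_*$. In both cases, all margins are at least $cN^{1/4}$ up to $T^\circ$. For $\eps>0$, \eqref{eqn:slowvar} and Lemma~\ref{lem:zone} show that $T^\circ-T_0>e^{N/6}$, and that $\lambda_S\sim e^{-\sqrt N}$ on $[T^\circ-e^{N/6},T^\circ]$. Hence $\int_{T_0}^{T^\circ}\lambda_S\to\infty$, which proves that $\Lambda(T_*)\to\infty$.

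Fix $L>0$, and define $T<T^\circ$ by $\int_{T_0}^T\lambda_S=L$. On $S\times[T_0,T]$ we have
\begin{equation}\label{eqn:window}
 cN^{1/4}\le u_i\le CN^8,\qquad \lambda_S\le e^{-\sqrt N},\qquad |S|(T-T_0)\le e^{CN^{16}},
\end{equation}
where the last bound uses Lemma~\ref{lem:rate}(a). All estimates below are uniform on this set. We call a quantity {\it tiny} if it is at most $\exp(-N^{20}+CN^{16})$ in absolute value. Tiny terms remain tiny when they are summed over bonds or pairs of bonds in $S$ and integrated over $[T_0,T]$.

\subsection{Decoupling}

Let $\nu_t:=\nu_{d,q_t}$ for short chains and $\nu_t:=\bigotimes_l\pi_{p_l(t)}$ for long chains. Let $(\mathcal F_t)$ be the filtration of the Brownian motions.

\begin{lem}\label{lem:couple}
For $t\in[T_0,T]$ there are random vectors $\hat r^-$ and $\hat r^+$, each with law $\nu_t$ and independent of $\mathcal F_{t-t_0}$, such that for every $i$ the event
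\[
 \hat r^-_i-\delta\le r_i(t)\le\hat r_i^++\delta
\]
fails with tiny probability.
\end{lem}

\begin{proof}
Put $s:=t-t_0$ and $\ell:=N^{20}$.

Let the chain be long, and let $\eta:=c\delta$ with $c$ small. Use Proposition~\ref{prop:compare} to compare $r$ with $R^{\eta,0}$, and then $R^{\eta,0}$ with $R^{2\eta,s}$. Both errors have $L^\ell$ norm at most $C\sigma N^{560-\gamma/10}=o(\delta)$. By Markov's inequality, $r_i(t)\le R^{2\eta,s}_i(t)+\delta/2$ except with tiny probability. By Lemma~\ref{lem:stein}, the flow $\dd x/\dd p=\vartheta_p(x)$ maps $\pi_{p_l^{2\eta}(t)}$ to $\pi_{p_l(t)}$ and moves points by at most $C\eta\le\delta/2$. Let $\hat r^+$ be the image of $R^{2\eta,s}(t)$ under these maps. The vector $\hat r^-$ is constructed symmetrically.

Let the chain be short. Start an unpulled chain $R$ at time $s$ from an independent sample of $\nu_t$, and put $\hat r^\pm:=R(t)$. The difference $D:=r-R$ solves $\dot D=\Delta(aD)+\eps\one_{i=d}$, and $\sum_lD_l(s)=-\eps t_0$. Let $D'$ solve the homogeneous equation with $D'_l(s):=D_l(s)+\eps t_0\one_{l=d}$. By \eqref{eqn:duhamel} and \eqref{eqn:short}, $|D_i(t)-D_i'(t)|\le2\eps t_0=o(\delta)$. The partial sums $Y_j:=\sum_{l\le j}D'_l$ satisfy
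\begin{equation}\label{eqn:div}
 \dot Y_j=a_{j+1}(Y_{j+1}-Y_j)-a_j(Y_j-Y_{j-1}),\qquad Y_0=Y_d=0 .
\end{equation}
By the Poincar\'e inequality, $\|Y(t)\|_2\le e^{-ct_0/d^2}\|Y(s)\|_2\le e^{-cN^\gamma}\|Y(s)\|_2$. By \eqref{eqn:moments} and \eqref{eqn:short}, $\|D'(s)\|_\infty\le\sigma N^{61}$ except with tiny probability. Outside this exceptional event, $|D'_i(t)|=o(\delta)$.
\end{proof}

\subsection{The boundary layer}

Let $K:=(\ln N)^2$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Put
\[
 \Psi(y):=\int_{-\infty}^ye^z\chi(z+K)\,\dd z .
\]
Then $\Psi(0)\to1$ and $0\le\Psi\le\Psi'$. With $k_i:=k(\rho_i(t))\asymp u_i/\sigma$ and $y_i:=k_i(r_i-b)$, define
\[
 \psi_i:=\Psi(y_i),\qquad H_i:=\Psi'(\min\{y_i,0\}),\qquad \VV_i:=\kappa_i\beta^{-1}k_i^2\,e^{y_i}\chi'(y_i+K).
\]
For $j\sim i$, let $\bar p_{ij}:=U'(\bar\rho_i)$ for short chains and $\bar p_{ij}:=p_j$ for long chains. Here $\bar\rho_i$ is defined as in \eqref{eqn:rate}. Put $\varphi_{ij}:=|U'(r_j)-\bar p_{ij}|$.

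The drift of $r_i$ equals
\[
 -\frac{\kappa_ik_i}{\beta}+\sum_{j\sim i}(U'(r_j)-\bar p_{ij})+\kappa_i(U'(b)-U'(r_i))+\Big[\sum_{j\sim i}(\bar p_{ij}-U'(\bar\rho_i))+\eps\one_{i=d}\Big].
\]
The bracket is $O(\sigma)$. For short chains this follows from \eqref{eqn:short}. For long chains the bracket equals $\dot\rho_i+\kappa_i(p_i-U'(\bar\rho_i))$, and $|\bar\rho_i-\rho_i|=\sigma u_i/(d-1)\le\sigma$.

If $-K-1\le y_i\le0$, then $|r_i-b|\le\sigma$. Also $|\dot k_i|/k_i\le Ce^{-N/3}$ and $\Psi''-\Psi'=e^y\chi'(y+K)$. So It\^o's formula shows that, while $r_i\le b$, the drift of $\psi_i$ is
\begin{equation}\label{eqn:ito}
 \VV_i+e_i,\qquad\text{where}\quad |e_i|\le Ck_iH_i\Big(\sigma+\sum_{j\sim i}\varphi_{ij}\Big).
\end{equation}
Put $\Upsilon:=\sigma N^{61}$. By \eqref{eqn:moments} with $\ell=N^{20}$, the quantity $\sigma^{-1}\E(\varphi_{ij}-\Upsilon)_+$ is tiny.

\begin{lem}\label{lem:est}
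Let $(i,t)\in S\times[T_0,T]$. Up to tiny additive errors, we have
\begin{align}
 \E[\VV_i;\mathcal A]&=\lambda_i\,\P(\mathcal A)+o(\lambda_i)&&\text{for }\mathcal A\in\mathcal F_{t-t_0},\label{eqn:E1}\\
 \E H_i+\E[k_iH_i(\sigma+\varphi_{ij})]&=o(\lambda_i)&&\text{for }j\sim i,\label{eqn:E2}\\
 \P(y_i\ge-K-1,\ y_j\ge-K-1)&\le Ce^{2K}\lambda_i\lambda_j&&\text{for }j\in S\setminus\{i\}.\label{eqn:E3}
\end{align}
\end{lem}

\begin{proof}
{\it Step 1: The same estimates under $\nu_t$.} A hat indicates that $r(t)$ is replaced by a vector $\hat r$ with law $\nu_t$. Let $\hat f$ be the density of $\hat r_i$. By Lemma~\ref{lem:rate}, \eqref{eqn:short} and \eqref{eqn:slowvar}, both for short and for long chains,
\[
 \kappa_i\beta^{-1}k_i\hat f(b)\sim\lambda_i,\qquad(\ln\hat f)'(b)=-k_i+O(1/\sigma),\qquad-C\beta\le(\ln\hat f)''\le0 .
\]
Put $\alpha_i:=\beta\lambda_i/(\kappa_ik_i^2)\asymp\lambda_i/u_i^2$. Since $K^2=o(u_i)$, the density of $\hat y_i$ is $(1+o(1))\alpha_ie^{-y}$ for $|y|\le K+2$. It is at most $C\alpha_ie^{-y/2}$ for $y\ge0$. Hence
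\[
 \E\hat\VV_i\sim\lambda_i,\qquad \P(\hat y_i\ge-K-2)\le Ce^K\alpha_i .
\]
With $\bar H:=e^{\min\{\hat y_i,0\}}\one_{\hat y_i\ge-K-2}$, we also have
\[
 \E\bar H\le CK\alpha_i,\qquad \E[\bar H\hat\varphi_{ij}]\le CK\sigma\alpha_i .
\]
For long chains, the last bound follows from independence. For short chains, given $\hat r_i$, the other coordinates have a law $\nu_{d-1,q'}$ with $|q'-\bar\rho_i|\le\sigma+|\hat y_i|/k_i$. Thus $\E[\hat\varphi_{ij}\,|\,\hat r_i]\le C(\sigma+|\hat y_i|/k_i)$, which gives the bound.

The events $\{\hat y_i\ge-K-2\}$ and $\{\hat y_j\ge-K-2\}$ are independent for long chains. For short chains they are negatively correlated, by Efron's theorem.

{\it Step 2: Transfer to the chain.} Let $\Omega$ be a bounded function that is nondecreasing in $r_i$ and $r_j$, and let $\mathcal A\in\mathcal F_{t-t_0}$. By Lemma~\ref{lem:couple},
\[
 \P(\mathcal A)\,\E\Omega(\hat r-\delta)\le\E[\Omega(r(t));\mathcal A]\le\P(\mathcal A)\,\E\Omega(\hat r+\delta),
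\]
up to $\|\Omega\|_\infty$ times a tiny error. Since $k_i\delta\le CN^{-92}$, this gives \eqref{eqn:E3}.

The function $e^y\chi'(y+K)$ is a difference of two nondecreasing functions that vanish for $y\le-K-1$, are constant for $y\ge-K$, and have Lipschitz constant $Ce^{-K}$. Shifting $\hat r$ by $\pm\delta$ changes their expectations by at most $Ck_i\delta\alpha_i$. This gives \eqref{eqn:E1}.

Finally, let $\varphi^\pm:=\min\{(U'(r_j)-\bar p_{ij})_\pm,\Upsilon\}$, so that $\varphi_{ij}=\varphi^++\varphi^-+(\varphi_{ij}-\Upsilon)_+$. The functions $\Upsilon H_i$, $H_i\varphi^+$ and $H_i(\Upsilon-\varphi^-)$ are nondecreasing. Shifting $\hat r$ by $\pm\delta$ changes each of them by at most $C(k_i\delta\Upsilon+\delta)\bar H\le\sigma\bar H$. So, up to tiny errors,
\[
 \E[k_iH_i(\sigma+\varphi_{ij})]\le CKk_i\sigma\alpha_i\le CK\lambda_i/u_i=o(\lambda_i).
\]
Since $k_i\sigma\ge1$, this proves \eqref{eqn:E2}.
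\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:mainproof}

Let $\tau'$ be the first time $t\ge T_0$ at which $r_i(t)\ge b$ for some $i\in S$, and let $I'$ be the smallest such $i$. By Lemma~\ref{lem:zone}, we may replace $(\tau,I)$ by $(\tau',I')$. By \eqref{eqn:E2}, $\P(\tau'=T_0)\le\sum_{i\in S}\E H_i(T_0)\to0$. We apply It\^o's formula on the event $\{\tau'>T_0\}$. All error terms below are uniform in $t\in[T_0,T]$ and $A\subset S$.

{\it Step 1: Two bonds are never in the boundary layer together.} Let $Q(s)$ be the number of ordered pairs $i\ne j$ in $S$ with $y_i,y_j\ge-K-1$. By \eqref{eqn:E3} and \eqref{eqn:window},
\begin{equation}\label{eqn:Q}
 \E Q(T_0)+\int_{T_0}^T\E Q(s)\,\dd s\le C(1+L)e^{2K-\sqrt N}.
\end{equation}
Let $\Pi:=\sum_{i\ne j}\psi_i\psi_j$, the sum being over $S$. Before $\tau'$, the drift of $\Pi$ is at most $N^CQ$ plus a term with tiny expectation. This follows from \eqref{eqn:ito} by truncating the $\varphi_{ij}$ at $\Upsilon$. Hence
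\[
 \E[\Pi(t\wedge\tau');\ \tau'>T_0]\to0 .
\]

{\it Step 2: It\^o's formula.} Apply \eqref{eqn:ito} to $\sum_{i\in A}\psi_i$ between $T_0$ and $t\wedge\tau'$, and take expectations. By \eqref{eqn:E2}, the initial value, the final value on $\{\tau'>t\}$, and the integral of the terms $e_i$ all contribute $o(1)$. On $\{\tau'\le t\}$, the final value differs from $\Psi(0)\one_{I'\in A}$ by at most $\Pi(\tau')/\Psi(0)$. With $\VV_A:=\sum_{i\in A}\VV_i$, Step 1 therefore gives
\[
 \P(\tau'\le t,\ I'\in A)=\int_{T_0}^t\E[\VV_A(s);\ \tau'>s]\,\dd s+o(1).
\]

{\it Step 3: Closing the equation.} We have $0\le\VV_A\le CN^{16}e^{-K}(1+Q)$, and $e^{-K}$ decays faster than any power of $N$. By \eqref{eqn:Q},
\[
 \int_{T_0}^T\E[\VV_A(s);\ s-t_0<\tau'\le s]\,\dd s\le CN^{16}e^{-K}(t_0+1)\to0 .
\]
Likewise, $\int_{T_0}^T\lambda_S(s)\,\P(s-t_0<\tau'\le s)\,\dd s\le t_0e^{-\sqrt N}\to0$. So we may apply \eqref{eqn:E1} with $\mathcal A=\{\tau'>s-t_0\}$, and we obtain
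\begin{equation}\label{eqn:closed}
 \P(\tau'\le t,\ I'\in A)=\int_{T_0}^t\lambda_A(s)\,\P(\tau'>s)\,\dd s+o(1).
\end{equation}
For $A=S$, Gronwall's lemma gives
\[
 \P(\tau'>t)=\exp\Big(-\int_{T_0}^t\lambda_S\Big)+o(1)=e^{-\Lambda(t)}+o(1).
\]
Insert this into \eqref{eqn:closed} and take the supremum over $A$. This proves the assertion for $t\le T$. The times after $T$ carry mass $e^{-L}+o(1)$ under both laws, and $L$ is arbitrary. \hfill$\square$

\section{The explicit limit laws}\label{sec:explicit}

\subsection{Proof of Theorem~\ref{thm:fixed}}

The chain is short, and $S$ contains all bonds. By \eqref{eqn:short} and \eqref{eqn:slowvar}, $\lambda_i(t)\sim\kappa_i\lambda(q_t)$ on $[T_0,T]$. The times before $T_0$ contribute $o(1)$ to $\int\lambda(q_s)\,\dd s$, exactly as in Lemma~\ref{lem:zone}. So Theorem~\ref{thm:main} gives the first formula with $\int_0^t\lambda(q_s)\,\dd s$ in place of $\Phi(t)$. The second formula follows by running Section~\ref{sec:mainproof} with $\{i\}$ in place of $S$.

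It remains to compute the integral when $\eps>0$. Laplace's method gives
\[
 Z_j(jq)\sim j^{-1/2}\Big(\frac{2\pi}{\beta U''(q)}\Big)^{(j-1)/2}e^{-\beta jU(q)},
\]
locally uniformly in $q$. Insert this into \eqref{eqn:fq}, and use $E'(q)=-d(U'(q)-U'(\bar q))$. We obtain
\[
 \int_0^t\lambda(q_s)\,\dd s\sim\frac{\sigma}{2\eps}\int_1^{q_t}\Gamma(q)\,\dd\big(e^{-\beta E(q)}\big)\sim\Phi(t).
\]
The last step holds uniformly in $t$, because $\Gamma$ is continuous and positive and $E$ is strictly decreasing on $[1,b]$.

Statements (i)--(iii) follow by expanding $E$ to first order at $q_\circ$ or at $1$. In (i), the second order term is negligible because $|E'(q_\circ)|\asymp b-q_\circ\gg\sigma$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:pos}}

By Theorem~\ref{thm:main}, it suffices to compute the ratios $\lambda(\rho_i)/\lambda(\rho_d)$ at the times that carry most of the law $\dd(1-e^{-\Lambda})$.

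Suppose first that the chain is short, or that $\sigma^2\ln(1/h)\ge c$. In the second case $\eps\le h^{1/2}$ is exponentially small in $\sigma^{-2}$, whereas $d$ is subexponential. In both cases $\zeta d\to0$, and all ratios tend to one by Lemma~\ref{lem:rate}(c) and $\rho_d-\rho_1\le C\eps d$.

So let the chain be long, with $N=\ln(1/h)=o(\sigma^{-2})$. The points with margin at least $c/\sigma$ contribute at most $CdT_*e^{-c/\sigma^2}\to0$ to $\Lambda$, and we ignore them.

{\it Step 1: The margin at the break.} Put $u_\circ:=(\ln(\mm/h)/\uu)^{1/2}\asymp\sqrt N$, so that $\zeta=2\eps u_\circ/\sigma$. By Lemma~\ref{lem:rate} and \eqref{eqn:piexp}, the rate at margin $u\asymp u_\circ$ is $e^{-(\uu+o(1))u^2}$, and it is always at most $Ce^{-cu^2}$. By Lemma~\ref{lem:profile}, the points with margin at most $z$ have total measure at most $Cz^2\mm/h$. Moreover, $u_d$ spends a time of order $1/h$ in each unit interval of margins, and at least $c\mm$ bonds have margin at most $u_d+C$.

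Hence, for each fixed $\eta>0$, we have $\Lambda\to0$ at the time when $u_d=(1+\eta)u_\circ$, and $\Lambda\to\infty$ at the time when $u_d=(1-\eta)u_\circ$. We may therefore assume that $u_d\sim u_\circ$.

{\it Step 2: The ratios.} Let $x_i:=(p_d-p_i)/\eps$. By \eqref{eqn:dp} and Lemma~\ref{lem:rate}(a,b),
\[
 \lambda(\rho_i)/\lambda(\rho_d)\le Ce^{-c\zeta x_i}\quad\text{for all }i,
\]
and this ratio is $e^{-\zeta x_i}+o(1)$ as long as $\zeta x_i$ is bounded. It remains to replace $x_i$ by
\[
 x_i^\circ:=\frac{d(d-1)-i(i-1)}{2d}\ge\frac{d-i}2 .
\]

Let $\zeta d\to\infty$. Since $\zeta/\eps\to\infty$, we have $\zeta n\to\infty$. By Lemma~\ref{lem:profile}(c), $x_i\sim d-i\sim x_i^\circ$ for $d-i=O(1/\zeta)$, and $x_i\ge c(d-i)$ for $d-i\le n$. The bonds with $d-i>n$ have margin at least $c/\sigma$. This proves the claim in this case.

Let $\zeta d$ be bounded. Then $\eps d\to0$, and $t\ge T_{1/2}\ge cd/\eps\gg d^2$. The vector $Y_j:=p_{j+1}-p_j-\eps j/d$ solves \eqref{eqn:div} with $a=F'(\rho)$ and with the additional source $(\eps/d)(a_{j+1}-a_j)=O(\eps^2/d)$. The Poincar\'e inequality gives
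\[
 \|Y(t)\|_2\le C\eps\sqrt d\,\big(e^{-ct/d^2}+\eps d\big).
\]
Hence $|x_i-x_i^\circ|\le\sqrt d\,\|Y(t)\|_2/\eps=o(d)$ for all $i$, which completes the proof. \hfill$\square$

\end{document}
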